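\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\X}{\mathsf X}

\begin{document}
\title{Levels and degeneracies of quantum Grassmann matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the spectrum of the Anninos--Silva model of $N\times L$ fermions, whose partition function is a Wronskian of Stieltjes--Wigert polynomials. The set of energy levels is found exactly for all $N\ge2$ and all $L$. As $N\to\infty$, we obtain the degeneracy of each individual level in the bulk of the spectrum up to a factor $1+o(1)$, uniformly for $1\le L\le\alpha_0N$, with $\alpha_0$ any constant. This includes the energy at which the planar phase transition occurs. The bulk degeneracies are strictly log-concave. For fixed $L$ they are given by a closed formula involving a dilogarithm.
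\end{abstract}

\section{Introduction}

Quantum systems of fermionic matrices have a finite Hilbert space and, in some cases, an exact bosonic description. Anninos and Silva \cite{AS} reduced the partition function of one such system, with $NL$ complex fermions and a quartic interaction, to a matrix integral of Chern--Simons type. Tierz \cite{T} evaluated the integral as an $L\times L$ Wronskian of Stieltjes--Wigert polynomials. By expanding it for $L\le5$, he observed that the number of levels is quadratic in $N$, so that the levels must be exponentially degenerate. The Wronskian does not say, for general $N$ and $L$, which levels occur or how degenerate a given level is. We answer both questions, the second one asymptotically.

Several works have taken the subject further. Klebanov et al.\ \cite{KMPT} diagonalized the related $U(N)\times U(L)$ invariant Hamiltonians by means of Casimir operators. Garc\'ia-Garc\'ia and Tierz \cite{GGT} expanded the matrix integral in characters. Dai, Ismail and Wang \cite{DIW} found its large $N$ behavior at fixed $q$ and $L$. Semp\'e and Silva \cite{SS} studied its planar limit and its third order transition. For $L=1$ they also gave the Hamiltonian and the number of levels, and identified the spectrum with that of the Polychronakos--Frahm chain.

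As far as we know, asymptotics of individual degeneracies are available only for $L=1$. These are the coefficients of the Galois numbers, for which Tak\'acs \cite{Tak} and Janson \cite{Jan} proved a local limit theorem. It gives the degeneracy within $O(N^{3/2})$ of the mean energy, in a spectrum of width of order $N^2$. For a single $q$-binomial coefficient, the whole bulk was treated by Melczer, Panova and Pemantle \cite{MPP}.

Theorem \ref{levels} below lists the levels for all $N\ge 2$ and $L$. Our main result, Theorem \ref{main}, gives the degeneracy of every bulk level. It covers at once the regime of \cite{T}, where $L$ is fixed, the planar regime of \cite{AS,SS}, where $L/N$ is fixed, and everything in between. We follow the classical strategy of exponential tilting followed by Fourier inversion, as in \cite{MPP}, and divide the Fourier integral as in \cite{CJZ,Jan}. The difficulty is that the energy is not a sum of independent variables, and that the tilted system passes through a phase transition.

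Sections 2 and 3 describe the model and its levels. Section 4 states the main result, which is proved in Sections 5 and 6 with the help of a dual description in terms of $L$ particles. Section 7 contains the explicit formulas. The part of the proof that uses orthogonal polynomials is in the Appendix.

\section{The model}

Let $\tilde\gamma$ be the coupling of \cite{AS,T}, and put $g=\beta/(2\tilde\gamma L)$ and $q=e^{-g}$. For $g>0$ the partition function, normalized so that $Z(0)=2^{NL}$, is
\begin{equation}\label{Z}
Z(g)=\frac{\int d^N\mu\,\prod_{i<j}\sinh^2\frac{\mu_i-\mu_j}2\prod_i\left(2\cosh\frac{\mu_i}2\right)^Le^{-\mu_i^2/2g}}{\int d^N\mu\,\prod_{i<j}\sinh^2\frac{\mu_i-\mu_j}2\prod_ie^{-\mu_i^2/2g}}.
\end{equation}
For $g<0$ one replaces $\sinh,\cosh,g$ by $\sin,\cos,|g|$. In terms of the Wronskian $\widehat Z$ of \cite{T}, we have $Z=q^{N^2L+3NL^2/8}\widehat Z$.

Let us write (\ref{Z}) as a trace. On the Fock space, define
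\begin{equation}\label{X}
J_{ij}=\sum_{A}\bar\psi^{Ai}\psi^{jA}-\frac L2\delta_{ij},\qquad
\X=\frac12\sum_{i,j}J_{ij}J_{ji}+\sum_i\rho_iJ_{ii},\qquad \rho_i=\frac{N+1}2-i .
\end{equation}
By the dual Cauchy identity \cite{Mac}, the Fock space is a sum over Young diagrams $\lambda$ with at most $N$ rows and $L$ columns. The $\mathfrak{gl}_N$ module of highest weight $\eta=(\lambda_i-L/2)_i$ occurs $s_{\lambda'}(1^L)$ times, and has fermion number $n=|\lambda|$. Put
\[
e_\lambda=\tfrac12|\eta|^2,\qquad \delta_\lambda=2\rho\cdot\lambda=\sum_{i<j}(\lambda_i-\lambda_j)=\sum_a\lambda'_a(N-\lambda'_a).
\]
On this module the Casimir term of $\X$ equals $e_\lambda+\delta_\lambda/2$. The second term takes all values from $-\delta_\lambda/2$ to $\delta_\lambda/2$ in unit steps. So the eigenvalues of $\X$ on the module are
\begin{equation}\label{range}
e_\lambda,\ e_\lambda+1,\ \dots,\ e_\lambda+\delta_\lambda .
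\end{equation}

The insertion in (\ref{Z}) is $\operatorname{Tr}e^{\sum\mu_iJ_{ii}}=\sum_\lambda s_{\lambda'}(1^L)A_{\eta+\rho}(\mu)/A_\rho(\mu)$, where $A_u(\mu)=\det(e^{u_i\mu_j})$. For independent centered Gaussians $\mu_i$ of variance $g$, expanding the determinants gives
\begin{equation}\label{gauss}
\E\,A_u(\mu)A_\rho(\mu)=N!\,e^{g(|u|^2+|\rho|^2)/2}A_u(g\rho).
\end{equation}
For $g<0$ the same holds with $i\mu$ in place of $\mu$. Therefore, for all real $g$,
\begin{equation}\label{trace}
Z(g)=\sum_\lambda s_{\lambda'}(1^L)\,e^{g(e_\lambda+\delta_\lambda/2)}s_\lambda(e^{g\rho})=\operatorname{Tr}e^{g\X}=\sum_Xd(X)e^{gX}.
\end{equation}
The first equality is the character expansion of \cite{DT,GGT}. The second shows that the Hamiltonian is $-\X/(2\tilde\gamma L)$; for $L=1$ the need for a Cartan term was pointed out in \cite{SS}. We call the eigenvalues $X$ of $\X$ the levels, and $d(X)$ their degeneracies.

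\section{Exact solution for the levels}

Define
\[
X_+=\frac{NL^2}8+L\left\lfloor\frac{N^2}4\right\rfloor,\qquad
(X_-,h)=\begin{cases}(N/8,\ 1),&L\text{ odd},\\ (0,\ 1/2),&L\text{ even}.\end{cases}
\]

\begin{theorem}\label{levels}
Let $N\ge2$. The levels are the points of $X_-+h\mathbb Z$ in $[X_-,X_+]$, except for the $n_0$ values $X_+-\frac12,\ X_+-\frac32,\dots,X_+-n_0+\frac12$. Here $n_0=0$ for $L$ odd, $n_0=L/2$ for $L$ and $N$ even, and $n_0=L/2-1$ for $L$ even and $N$ odd. In particular there are $(X_+-X_-)/h+1-n_0$ levels. Moreover, $d(X_+)$ is $1$ for $N$ even and $2$ for $N$ odd, and
\[
d(X_-)=\prod_{i=1}^N\prod_{j,k=1}^{\lceil L/2\rceil}\frac{i+j+k-1}{i+j+k-2}.
\]
\end{theorem}

\begin{proof}
Fix the fermion number $n=kL+r$, with $0\le r\le L$. Moving a box from row $j$ to a row $i<j$ increases $\delta_\lambda$, and increases $e_\lambda$ by $\lambda_i-\lambda_j+1\le\delta_\lambda+1$. Every diagram of size $n$ lies on a chain of such moves from the most balanced diagram to $(L^k,r)$. By (\ref{range}), the levels with fermion number $n$ thus form an unbroken progression of step one. It starts at $X_-(n)=\min_{|\lambda|=n}e_\lambda$ and ends at
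\[
X_+(n)=\frac{NL^2}8+(L-r)k(N-k)+r(k+1)(N-k-1)-\frac{r(L-r)}2 .
\]
For $L$ odd, all levels lie in one class modulo $1$, that of $N/8$. For $L$ even, $2e_\lambda\equiv n-NL/2 \pmod 2$, so there are two classes, distinguished by the parity of $n$.

The maximum of $X_+(n)$ is $X_+$. It is attained only by the rectangles $(L^{\lfloor N/2\rfloor})$ and $(L^{\lceil N/2\rceil})$, which gives $d(X_+)$. For $L$ even and $n$ odd, $r$ is odd, so $r(L-r)\ge L-1$. If $N$ is also even, at least one of $k(N-k)$ and $(k+1)(N-k-1)$ is below $N^2/4$. Hence the maximum in this class is $X_+-n_0-\frac12$. In every class, the maximum is attained at $n=L\lfloor N/2\rfloor+r$ with $r\in\{0,1\}$.

If $N$ is even, this sector also contains the smallest possible value of its class, which is $X_-$ or $\frac12$. If $N=2k+1$, that value occurs in a sector $n'=kL+r'$ with $r'\in\{\lfloor L/2\rfloor,\lfloor L/2\rfloor-1\}$ and $r'\geq 0$. The diagram with rows $\lceil L/2\rceil^k,\lfloor L/2\rfloor^k,r$ shows that
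\[
X_-(n)\le\frac{L^2}8+\frac k4\le\frac{(N-1)L^2}8+Lk(k+1)\le X_+(n').
\]
So the two progressions overlap and cover the class.

Finally, let $m=\lceil L/2\rceil$. The level $X_-$ comes from the lowest weight vectors of the modules with $e_\lambda=X_-$. For $L$ even their number is $s_{(N^m)}(1^{2m})$. For $L$ odd it is $\sum_{j=0}^Ns_{(N^{m-1},j)}(1^{2m-1})$, which equals $s_{(N^m)}(1^{2m})$ by the branching rule. This is MacMahon's product.
\end{proof}

This proves the level counts observed in \cite{T} for $L=2,3,4$, and explains why $d(X_-)$ is the same for $L=3$ and $L=4$. For $L=1$ it gives $\lfloor N^2/4\rfloor+1$ levels, as in \cite{SS}. For $L=5$ and $N$ even it gives $(N/2+1)(5N/2+1)$, which agrees with the tables of \cite{T} and corrects the formula printed there. The level called the ground state in \cite{T} is $X_-$.

\section{Degeneracies at large $N$}

\begin{theorem}\label{main}
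Fix $\alpha_0,\epsilon>0$. For a level $X$ with $\epsilon\le X/X_+\le1-\epsilon$, let $g$ be the real solution of $(\log Z)'(g)=X$, and put $\sigma^2=(\log Z)''(g)$. As $N\to\infty$, uniformly in $X$ and in $1\le L\le\alpha_0N$, we have $g=O(1/N)$, $\sigma^2\asymp N^3L$, and
\begin{equation}\label{deg}
d(X)=\frac{h\,Z(g)\,e^{-gX}}{\sqrt{2\pi\sigma^2}}\,(1+o(1)),\qquad
\frac{d(X)^2}{d(X-1)\,d(X+1)}=1+\frac{1+o(1)}{\sigma^2}.
\end{equation}
\end{theorem}

The second formula gives strict log-concavity in the bulk. This can fail near the ends: for $L=1$ and $N=6$ the degeneracies begin $7,5,8$ \cite{SS}.

Let $\PP$ be the thermal distribution, with weight $e^{g\X}$, and let $\bar X$ and $\sigma^2$ be the mean and variance of $\X$. Put
\[
p(x)=\PP(\X=x)=d(x)e^{gx}/Z(g).
\]
To prove uniform statements it suffices to consider sequences with
\begin{equation}\label{seq}
N\to\infty,\qquad L/N\to\alpha\in[0,\infty),\qquad Ng\to t\in\mathbb R .
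\end{equation}
We fix such a sequence, and we may pass to subsequences. Positive constants $c,C$ may depend on the sequence, and estimates are meant for large $N$.

\begin{proposition}\label{llt}
Under (\ref{seq}), $\sigma^2\asymp N^3L$ and, uniformly in $x\in X_-+h\mathbb Z$,
\[
\frac\sigma h\,p(x)=\frac1{\sqrt{2\pi}}\,e^{-(x-\bar X)^2/2\sigma^2}+o(1).
\]
If $\bar X\in X_-+h\mathbb Z$, then also $p(\bar X\pm1)-p(\bar X)=o(\sigma^{-2})$ and
\[
2p(\bar X)-p(\bar X+1)-p(\bar X-1)\sim p(\bar X)/\sigma^2 .
\]
\end{proposition}

Theorem \ref{main} follows from this. By convexity, $gX_\pm\le\log Z(g)\le NL\log2+gX$. Since $X_+\ge L(N^2-1)/4$ and $X_-\le N/8$, this gives $g=O(1/N)$. Now apply the proposition with $\bar X=X$. For the second formula, write $p=p(X)$ and $p_\pm=p(X\pm1)$, and use $p^2-p_+p_-=p(2p-p_+-p_-)-(p_+-p)(p_--p)$.

We begin the proof of Proposition \ref{llt} with two bounds on Fourier transforms.

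\subsection{Small frequencies}

Let $\phi(x)=\log\frac{\sinh(x/2)}{x/2}$, which is analytic for $|\operatorname{Im}x|<2\pi$. By (\ref{trace}) and Weyl's product formula, the probability of $\lambda$ is proportional to
\[
W(\lambda)=D_\lambda e^{\Phi_\lambda(g)},\qquad D_\lambda=s_\lambda(1^N)s_{\lambda'}(1^L),
\]
where, with $r_{ij}=\lambda_i-\lambda_j+j-i$,
\begin{equation}\label{rows}
\Phi_\lambda(g)=g\left(e_\lambda+\tfrac12\delta_\lambda\right)+\sum_{i<j}\big[\phi(gr_{ij})-\phi(g(j-i))\big].
\end{equation}
The conditional cumulants of $\X$ given $\lambda$ are the derivatives of $\Phi_\lambda$.

The function $x^2\phi''(x)=1-(x/2)^2/\sinh^2(x/2)$ has derivative comparable to $x$ on bounded sets. Also $r_{ij}<N+L$, and
\[
\sum_{i<j}\big[r_{ij}^2-(j-i)^2\big]=N\delta_\lambda+\sum_{i<j}(\lambda_i-\lambda_j)^2\asymp N\delta_\lambda .
\]
The mean value theorem in $r_{ij}$ therefore gives
\begin{equation}\label{cum}
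\Phi_\lambda''(g)\asymp N\delta_\lambda,\qquad|\Phi_\lambda'''(z)|\le CN^2\delta_\lambda\quad\text{for }|z-g|\le(N+L)^{-1}.
\end{equation}
By Taylor's formula there is $c_0>0$ such that
\begin{equation}\label{small}
\big|\E[e^{i\theta\X}\mid\lambda]\big|\le e^{-cN\delta_\lambda\theta^2}\qquad\text{for }|\theta|\le c_0/N .
\end{equation}

\subsection{Large frequencies}

Here we work directly in the Fock space.

\begin{lemma}\label{large}
If $\vartheta=\operatorname{dist}(\theta,2\pi\mathbb Z)\ge c_0/N$, then $|\E e^{i\theta\X}|\le e^{-cN}$.
\end{lemma}

\begin{proof}
Let $k=\min(\lfloor N/2\rfloor,\lfloor\pi/\vartheta\rfloor)$, so that $c\le k\vartheta\le\pi$. Cutting $\{1,\dots,N\}$ into blocks of length $2k$, we find $m\ge N/4$ disjoint pairs $(i,i+k)$. Each pair carries an $SU(2)$ with $S^z=(J_{ii}-J_{i+k,i+k})/2$. By (\ref{X}),
\[
\X=\X'+k\sum_{s=1}^mS^z_s,
\]
where $\X'$ commutes with $SU(2)^m$. Given $\X'$ and the spins $j_s$, the $S_s^z$ are independent, with weights $e^{gkS^z}$ on $\{-j_s,\dots,j_s\}$.

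Suppose $j_s\neq0$. Group the values of $S_s^z$ into consecutive pairs, leaving out at most the least likely one. Within a pair, the weights have bounded ratio and the phases differ by $k\theta$. So the conditional expectation of $e^{ik\theta S^z_s}$ has modulus at most $1-c$. If the rows $i$ and $i+k$ together contain an odd number of fermions, then $j_s\ne0$. Hence
\[
|\E e^{i\theta\X}|\le\E(1-c)^{Y},
\]
where $Y$ is the number of pairs with odd fermion number.

The $m$ parities commute with $\X$. The unitary operator $\psi^{i1}+\bar\psi^{1i}$ reverses the parity of the pair $(i,i+k)$ and preserves the others. By Pieri's rule it adds or removes one box of $\lambda$, so it only connects eigenvalues of $\X$ that differ by at most $N+L$. By the min-max principle, the ordered eigenvalues of $\X$ in two parity sectors that differ in one place are within $N+L$ of each other. The probabilities of these sectors thus differ by a factor at most $e^{|g|(N+L)}\le C$. So each parity, given all the others, is odd with probability at least $c$. This yields $\E(1-c)^Y\le(1-c')^m$.
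\end{proof}

\section{Dual description}

Let us now use the columns of $\lambda$. Put $M=N+L-1$ and $\ell_a=\lambda'_a+L-a$, so that $M\ge\ell_1>\dots>\ell_L\ge0$. Write $[k]=ke^{\phi(gk)}$ and $[k]!=[1]\cdots[k]$. Summing over the boxes gives
\[
e_\lambda+\tfrac12\delta_\lambda=B-\tfrac12\sum_a(\ell_a-M/2)^2,\qquad B=\frac{NL(N+L)}8+\frac{L(L^2-1)}{24}.
\]
The hook-content formula \cite{Mac} then gives
\begin{gather}
W(\lambda)=e^{gB}\prod_{a=1}^L\frac{[N+a-1]!}{(a-1)!\,[M]!}\ \prod_{a<b}(\ell_a-\ell_b)[\ell_a-\ell_b]\ \prod_{a=1}^Lw(\ell_a),\label{cols}\\
w(x)=\frac{[M]!}{[x]!\,[M-x]!}\,e^{-g(x-M/2)^2/2}.\notag
\end{gather}
At $g=0$ this is the Krawtchouk ensemble of skew Howe duality \cite{NPS}. Both $W$ and $\delta_\lambda$ are invariant under taking the complement of $\lambda$ in the rectangle. In particular $\E n=NL/2$.

Put $U(x)=\log\big(w(x)/\binom Mx\big)$. Up to a term independent of $\lambda$,
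\begin{equation}\label{phicols}
\Phi_\lambda=\sum_aU(\ell_a)+\sum_{a<b}\phi(g(\ell_a-\ell_b)).
\end{equation}
With $M'=(M+1)/2$ and $y=x+1-M'$, we have
\[
U(x+1)-U(x)=-gy-\phi(g(M'+y))+\phi(g(M'-y)).
\]
So adding a box in column $a$ changes $\Phi_\lambda$ and $\Phi'_\lambda$ by
\begin{equation}\label{incr}
O\big((|\ell_a-M/2|+L)/N\big)\qquad\text{and}\qquad O(|\ell_a-M/2|+L),
\end{equation}
respectively. Also $\log\frac{w(x+1)}{w(x)}=-gy+\log\frac{[M'-y]}{[M'+y]}$ is odd in $y$, and its derivative is
\begin{equation}\label{concave}
-g-\frac{|g|}2\left(\coth\frac{|g|(M'-y)}2+\coth\frac{|g|(M'+y)}2\right)\le-\frac{c_1}N
\end{equation}
for some $c_1>0$. Thus $w$ is strongly log-concave, for both signs of $g$.

\subsection{Concentration}

\begin{lemma}\label{conc}
We have $\E e^{|n-NL/2|/\sqrt{NL}}\le C$. If $F(\lambda)$ changes by at most $\Lambda$ when a box is added, then $\Var F\le C\Lambda^2NL$.
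\end{lemma}

\begin{proof}
We use Holley's inequality, which follows from the four functions theorem \cite{AD}. It says that if two probability measures on a finite distributive lattice satisfy $Q(\ell\vee\ell')P(\ell\wedge\ell')\ge Q(\ell)P(\ell')$, then $Q$ stochastically dominates $P$.

Let $u=(NL)^{-1/2}$ and $k=\lceil uN/c_1\rceil$. Take for $P$ the measure proportional to $We^{un}$, and for $Q$ the law of $(\ell_a+k)_a$ under $\PP$. The pair factors in (\ref{cols}) are translation invariant and log-concave in $\ell_a-\ell_b$, so they satisfy Holley's condition. For the remaining factors we need
\[
w(x'-k)\,w(x)\ge e^{u(x'-x)}\,w(x-k)\,w(x')\qquad(k\le x<x'\le M),
\]
and this follows from (\ref{concave}). Hence $\E_Pn\le\E n+kL\le\E n+C/u$. By convexity, $\log\E e^{u(n-\E n)}\le u(\E_Pn-\E n)\le C$. The symmetry $n\mapsto NL-n$ gives the first claim, and so $\Var n\le CNL$.

The measure $\PP$ satisfies the FKG lattice condition, again because of the pair factors. The functions $\Lambda n+F$ and $\Lambda n-F$ are increasing, so their covariance is nonnegative. That is, $\Var F\le\Lambda^2\Var n$.
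\end{proof}

\begin{lemma}\label{few}
Let $\alpha=0$ and $0<\varepsilon<1/2$. The event $\mathcal A_\varepsilon=\{\max_a|\ell_a-M/2|\le\varepsilon N\}$ fails with probability at most $e^{-c_\varepsilon N}$.
\end{lemma}

\begin{proof}
Regard the particles as unordered. Given $L-1$ of them, the last has weight $w(x)P(x)^2e^{O(L)}$, where $P$ is a polynomial of degree $L-1$. Choose $L$ integers $y_j$ with spacing $s=\lfloor\varepsilon N/L\rfloor$ and $|y_j-M/2|\le\varepsilon N/2$. Lagrange interpolation gives, for $0\le x\le M$,
\[
|P(x)|\le\frac{(2M/s)^{L-1}}{(L-1)!}\max_j|P(y_j)|\le(C/\varepsilon)^L\max_j|P(y_j)| .
\]
By (\ref{concave}), $w(x)\le e^{-c\varepsilon^2N}w(y_j)$ when $|x-M/2|>\varepsilon N$. So the probability is at most $LM(C/\varepsilon)^{2L}e^{-c\varepsilon^2N}$, and $L=o(N)$.
\end{proof}

\subsection{Adding a box}

Let $\lambda^+$ be $\lambda$ with one box added, and let $\kappa$ be the content of that box. Kerov's transition probabilities are $\tau=f^{\lambda^+}/((n+1)f^\lambda)$, where $f^\lambda$ counts standard tableaux. They have total mass $1$, mean content $0$ and second moment $n$. Their Cauchy transform \cite{Ker} is, in our coordinates,
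\begin{equation}\label{kerov}
\sum_{\lambda^+}\frac\tau{z-\kappa}=\frac1{z-L}\prod_{a=1}^L\left(1-\frac1{z-L+1+\ell_a}\right).
\end{equation}
Put $b=(N+\kappa)(L-\kappa)$. This vanishes if $\lambda^+$ leaves the rectangle, and is positive otherwise. The moments of $\tau$ and the hook-content formula give
\begin{equation}\label{up}
\sum_{\lambda^+}b\tau=NL-n,\qquad D_{\lambda^+}=b\tau^2D_\lambda .
\end{equation}

\begin{lemma}\label{delta}
There is $c>0$ with $\PP(\delta_\lambda<cN^2L)\le e^{-cN}$.
\end{lemma}

\begin{proof}
For $\alpha=0$ this follows from Lemma \ref{few} and $\delta_\lambda=\sum_a\lambda_a'(N-\lambda_a')$.

Let $\alpha>0$. A diagram with $r$ removable boxes has $r+1$ addable boxes, and $\delta_\lambda\ge\binom{r+1}3$. We have $b\le(N+L)^2/4$. So (\ref{up}), the Cauchy--Schwarz inequality and (\ref{incr}) give
\[
\sum_{\lambda^+}W(\lambda^+)\ge c\,\frac{(NL-n)^2}{\sum b}\,W(\lambda)\ge\frac{cN^2}{r+1}\,W(\lambda)\qquad\text{if }n\le\tfrac34NL .
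\]
Let $\mathcal B_j$ be the set of diagrams with $r\le\varepsilon N+j$ and $n\le NL/2+j$, where $0\le j\le\varepsilon N$. Adding a box maps $\mathcal B_j$ into $\mathcal B_{j+1}$, and each element of $\mathcal B_{j+1}$ arises in at most $3\varepsilon N$ ways. Hence
\[
\PP(\mathcal B_{j+1})\ge\frac c{9\varepsilon^2}\,\PP(\mathcal B_j)\ge2\,\PP(\mathcal B_j)
\]
for small $\varepsilon$, and so $\PP(\mathcal B_0)\le2^{-\lfloor\varepsilon N\rfloor}$. The case $n>NL/2$ follows by taking complements.
\end{proof}

We have $\sigma^2=\E\Phi_\lambda''+\Var\Phi'_\lambda$ and $\delta_\lambda\le N^2L/4$. So (\ref{cum}), (\ref{incr}) and Lemmas \ref{conc} and \ref{delta} prove that $\sigma^2\asymp N^3L$.

For $L$ even we must also show that the two classes of levels are equally populated.

\begin{lemma}\label{parity}
For each real $s$, we have $\E\big[(-1)^ne^{is(\X-\bar X)/\sigma}\big]\to0$.
\end{lemma}

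\begin{proof}
Define $k(\lambda,\lambda^+)=\frac{b\tau}{n+1}e^{\Phi_{\lambda^+}-\Phi_\lambda}$ and $R(\lambda)=\sum_{\lambda^+}k(\lambda,\lambda^+)$. By (\ref{up}), $W(\lambda)k(\lambda,\lambda^+)=W(\lambda^+)f^\lambda/f^{\lambda^+}$. The ratios $f^\lambda/f^{\lambda^+}$ sum to $1$ over $\lambda$, so for every function $G$,
\begin{equation}\label{stein}
\E[G(\lambda);\lambda\ne\emptyset]=\E\sum_{\lambda^+}k(\lambda,\lambda^+)G(\lambda^+).
\end{equation}

We claim that along a subsequence $R$ tends in probability to a constant $R_0\ge0$. For $\alpha=0$, (\ref{incr}), (\ref{up}) and Lemma \ref{few} give $R\to1$. For $\alpha>0$, Lemma \ref{conc} shows that the measure $N^{-1}\sum_a\delta_{\ell_a/N}$ converges in probability to a deterministic limit along a subsequence. By (\ref{kerov}), so does the distribution of $\kappa/N$ under $\tau$. The new box has $\kappa=L-1-\ell_a$, so by (\ref{phicols}) the function $\frac b{n+1}e^{\Phi_{\lambda^+}-\Phi_\lambda}$ converges uniformly to a continuous function of $\kappa/N$. This proves the claim. Since $R\le CNL/(n+1)$, Lemma \ref{conc} shows that the convergence also holds in $L^1$.

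Let $F(\lambda)=\E[e^{is(\X-\bar X)/\sigma}\mid\lambda]$. Then $|F|\le1$, and by (\ref{rows}) adding a box changes $F$ by $O(N/\sigma)=o(1)$. Taking $G=(-1)^nF$ in (\ref{stein}) gives $\E G=-R_0\E G+o(1)$. Hence $\E G\to0$.
\end{proof}

\section{The local limit theorem}

\subsection{Gaussian fluctuations of the energy}

We first show that $(\X-\bar X)/\sigma$ converges in law to a standard Gaussian.

For $\alpha>0$, Proposition \ref{planar} in the Appendix says that the moment generating function of $\X/N^2$, suitably centered, converges to that of a Gaussian. Convergence in law and convergence of moments follow, and the limit is nondegenerate because $\sigma^2\asymp N^4$.

For $\alpha=0$, we show that the fluctuations of $\lambda$ are negligible. In the formula for $\Phi'_\lambda$ obtained from (\ref{phicols}), replace $\partial_gU(x)$ by its extension by constants outside $|x-M/2|\le\varepsilon N$. This changes nothing on $\mathcal A_\varepsilon$, and the new function has increments $O(\varepsilon N+L)$. All these quantities are polynomially bounded in $N$. So Lemmas \ref{conc} and \ref{few} give $\Var\Phi_\lambda'\le(C\varepsilon^2+o(1))N^3L$ for every $\varepsilon$. Hence $\Var\Phi'_\lambda=o(\sigma^2)$.

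Next, define
\begin{equation}\label{f}
f(t)=\int_0^1\log(1+e^{tu/2})\,du=\log2+\frac t8+\int_0^1\big[\phi(tu)-\phi(tu/2)\big]du .
\end{equation}
By (\ref{cols}), on $\mathcal A_\varepsilon$ we have
\begin{align*}
\Phi''_\lambda&=\sum_a\Big(\sum_{k\le N+a-1}-\sum_{k\le\ell_a}-\sum_{k\le M-\ell_a}\Big)k^2\phi''(gk)+O(N^2L^2)\\
&=N^3L\,\big(f''(t)+O(\varepsilon)+o(1)\big).
\end{align*}
It follows that
\begin{equation}\label{var}
\sigma^2\sim N^3Lf''(t)\qquad(\alpha=0),
\end{equation}
and that $\Phi''_\lambda/\sigma^2\to1$ in probability. By (\ref{cum}), $\Phi_\lambda'''/\sigma^3=O((NL)^{-1/2})$. Therefore $\E[e^{is(\X-\bar X)/\sigma}\mid\lambda]\to e^{-s^2/2}$ in probability, as required.

\subsection{Proof of Proposition \ref{llt}}

Let $\chi(\theta)=\E e^{i\theta(\X-\bar X)}$. For $x\in X_-+h\mathbb Z$,
\begin{equation}\label{inv}
p(x)=\frac h{2\pi}\int_{-\pi}^{2\pi/h-\pi}e^{-i\theta(x-\bar X)}\chi(\theta)\,d\theta .
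\end{equation}
For $L$ even, $\chi(2\pi+\theta)$ equals $\E[(-1)^ne^{i\theta(\X-\bar X)}]$ up to a constant phase. By (\ref{small}) and Lemmas \ref{large} and \ref{delta},
\[
|\chi(\theta)|,\ |\chi(2\pi+\theta)|\le e^{-c\sigma^2\theta^2}+e^{-cN}\qquad(|\theta|\le\pi).
\]
The term $e^{-cN}$ is smaller than any power of $1/\sigma$. We know that $\chi(s/\sigma)\to e^{-s^2/2}$. For $L$ even, Lemma \ref{parity} gives $\chi(2\pi+s/\sigma)\to0$. Dominated convergence in (\ref{inv}) now proves the formula for $p(x)$.

The first and second differences at $x=\bar X$ are obtained by inserting $e^{\mp i\theta}-1$ and $2-2\cos\theta$ in (\ref{inv}). These factors are $2\pi$-periodic, so the same argument applies. Since $\int se^{-s^2/2}ds=0$ and $\int s^2e^{-s^2/2}ds=\sqrt{2\pi}$, we obtain the remaining two claims. This completes the proof of Proposition \ref{llt} and of Theorem \ref{main}. \qed

\section{Explicit formulas}

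\subsection{Fixed $L$}

The function (\ref{f}) can be written as
\[
f(t)=-\frac2t\Big(\mathrm{Li}_2(-e^{t/2})+\frac{\pi^2}{12}\Big).
\]
Up to a shift of the energy, it is the free energy of the Polychronakos--Frahm chain found by Frahm \cite{Fr}; see also \cite{SS}. Its derivative increases from $0$ to $1/4$.

\begin{theorem}\label{fixed}
For fixed $L$, uniformly for $t$ in compact sets,
\begin{equation}\label{Zfix}
Z(t/N)\sim e^{NLf(t)}\Big(\cosh\frac t4\Big)^{L^2/2}.
\end{equation}
If $X=N^2Lf'(t)$ is a level, then, with the same uniformity,
\begin{equation}\label{dfix}
d(X)\sim\frac{h\,(\cosh\frac t4)^{L^2/2}}{\sqrt{2\pi N^3Lf''(t)}}\ e^{NL(f(t)-tf'(t))}.
\end{equation}
\end{theorem}

\begin{proof}
Put $\mathsf c=\cosh(t/4)$, $\mathsf s=e^{\phi(t)}$ and $\omega=t+t\coth(t/4)=4e^{t/4}\mathsf c/\mathsf s$. Note that $e^{\phi(t/2)}=\mathsf s/\mathsf c$. For $x-M/2=O(\sqrt N)$, the Stirling and Euler--Maclaurin formulas at the center, together with the derivative in (\ref{concave}), give
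\[
w(x)\sim\sqrt{\frac2{\pi N\mathsf s}}\ 2^{L-1}\mathsf c^{L}\,e^{N(f(t)-t/8)}\,e^{-\omega(x-M/2)^2/2N}.
\]
In this range $[\ell_a-\ell_b]\sim\ell_a-\ell_b$. The inequality in (\ref{concave}) provides a Gaussian majorant, so the sum of (\ref{cols}) may be replaced by the integral
\[
\int_{y_1>\dots>y_L}\prod_{a<b}(y_a-y_b)^2\,e^{-\omega|y|^2/2N}dy=(2\pi)^{L/2}\Big(\frac N\omega\Big)^{L^2/2}\prod_{a=1}^L(a-1)!\,.
\]
The other factors are $e^{gB}\sim e^{tNL/8+tL^2/8}$ and $\prod_a[N+a-1]!/[M]!\sim(N\mathsf s)^{-L(L-1)/2}$. The product is
\[
e^{NLf(t)}\big(4e^{t/4}\mathsf c^2/(\mathsf s\,\omega)\big)^{L^2/2}=e^{NLf(t)}\mathsf c^{L^2/2},
\]
which proves (\ref{Zfix}).

Applying (\ref{Zfix}) at $t+s/\sqrt N$ shows that, for $g=t/N$, the moment generating function of $(\X-N^2Lf'(t))/N^{3/2}$ converges to that of a centered Gaussian. Thus $\bar X=N^2Lf'(t)+o(\sigma)$. Proposition \ref{llt} and (\ref{var}) now give (\ref{dfix}).
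\end{proof}

\subsection{Infinite temperature and the largest degeneracy}

At $g=0$ the variance can be computed exactly. The $J_{ii}$ are independent with variance $L/4$, so $\E\Phi''_\lambda=LN(N^2-1)/48$. Also $\Phi'_\lambda=B-\frac12\sum_a(\ell_a-M/2)^2$ is a linear statistic of the Krawtchouk ensemble, whose recurrence coefficients satisfy $r_k^2=k(M+1-k)/4$. By (\ref{varJ}) below,
\[
\Var\Phi'_\lambda=\tfrac14r_L^2(r_{L-1}^2+r_{L+1}^2)=NL(NL-1)/32 .
\]
Adding the two terms and applying Proposition \ref{llt}, we find, uniformly for $L\le\alpha_0N$,
\[
\max_Xd(X)\sim\frac{h\,2^{NL}}{\sqrt{2\pi\sigma_0^2}},\qquad\sigma_0^2=\frac{NL(2N^2+3NL-5)}{96}.
\]
For $N=3$ and $L=4$ the right side is about $330$. The largest coefficient of $\widehat Z_{4\times3}$ in \cite{T} is $328$.

\section{Outlook}

Three questions remain open. First, our proof gives no rate for the error in (\ref{deg}). Second, we have not treated the levels with $X/X_+\to0$ or $1$, apart from the two extreme ones. At the upper end, the theta function asymptotics of \cite{DIW} should become relevant. Third, the regime $L/N\to\infty$ is not covered. There the Casimir term dominates the fluctuations, and (\ref{small}) is no longer enough.

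It would also be interesting to adapt the method to the orthogonal and symplectic models of \cite{GGT}, which have character expansions similar to (\ref{trace}).

\appendix

\section{Gaussian fluctuations for $L$ proportional to $N$}

Off the critical curve, results of the following type are standard \cite{Joh,BG}. We need a version that allows arbitrary sequences of parameters, including those that approach the critical curve or $t=0$. The proof combines loop equations \cite{Joh} with the use of limits of recurrence coefficients, an idea of Breuer and Duits \cite{BD}.

\begin{proposition}\label{planar}
Assume (\ref{seq}) with $\alpha>0$. There are numbers $v$ and $b_N$ such that, for every real $s$,
\[
\log Z(g+s/N^2)-\log Z(g)=b_Ns+\tfrac12vs^2+o(1).
\]
\end{proposition}

\subsection{The potential}

In (\ref{Z}) with $g=t/N>0$, put $\mu=\sqrt t\,\xi$ and $x=\frac2{\sqrt t}\tanh\frac\mu2$. Then
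\[
\tfrac2{\sqrt t}\sinh\tfrac{\mu_i-\mu_j}2=(x_i-x_j)\cosh\tfrac{\mu_i}2\cosh\tfrac{\mu_j}2,\qquad d\xi=\cosh^2\tfrac\mu2\,dx .
\]
The numerator becomes a Hermitian matrix integral with weight $e^{-NV_{t,L/N}(x)}$, where
\[
V_{t,\alpha}(x)=\frac{\xi^2}2+\Big(1+\frac\alpha2\Big)\log\Big(1-\frac{tx^2}4\Big),\qquad\xi=\frac2{\sqrt t}\operatorname{artanh}\frac{\sqrt t\,x}2 .
\]
This function is even in $x$, and jointly analytic for $tx^2<4$, also at $t\le0$. Setting it equal to $+\infty$ for $tx^2\ge4$ makes it jointly continuous with values in $(-\infty,+\infty]$.

Locally uniformly in the parameters, $V_{t,\alpha}(x)\ge(2+\alpha)\log|x|-C$. For $t\ge0$ this follows from $V\ge\xi^2/2-C|\xi|$ and $|\xi|\ge|x|$. For $t<0$, put $m=\min(|x|,2/\sqrt{|t|})$, and use $|\xi|\ge\pi m/4$ and $1-tx^2/4\ge x^2/m^2$.

Let $V=V_{t,\alpha}$ at the limiting parameters. Let $\varrho$ be its equilibrium measure, which is even, has compact support $S$ and has a continuous density \cite{DKM,ST}. For a suitable constant $l$, the function
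\[
\mathcal E(x)=V(x)-2\int\log|x-y|\,d\varrho(y)-l
\]
is nonnegative and vanishes on $S$. We claim that
\begin{equation}\label{supp}
S=\{a\le|x|\le b\}\ \text{ for some }0\le a<b,\qquad\mathcal E>0\text{ outside }S .
\end{equation}

For $t>0$, the symmetry of $\varrho$ gives, up to a constant,
\[
\mathcal E=\frac{\mu^2}{2t}-\alpha\log\cosh\frac\mu2-\int\log|\cosh\mu-\cosh\mu'|\,d\varrho .
\]
Consider this as a function of $u=\mu^2$. By their product expansions, $\cosh(\sqrt u/2)$ and $\frac d{du}\cosh\sqrt u$ are strictly log-concave. The integral of a log-concave function from a fixed point is log-concave in absolute value on each side of that point. So $\mathcal E$ is strictly convex in $u$ on each interval outside $S$.

For $t<0$, put $x=\frac2{\sqrt{|t|}}\tan\frac\mu2$. Up to a constant,
\[
\mathcal E=\frac{\mu^2}{2|t|}-\alpha\log\cos\frac\mu2-2\int\log\Big|\sin\frac{\mu-\mu'}2\Big|\,d\varrho,
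\]
which is strictly convex in $\mu\in(-\pi,\pi)$ on each interval outside $S$. For $t=0$, $\mathcal E$ is strictly convex in $x$ on each such interval. A nonnegative strictly convex function has no interior zero and cannot vanish at both ends of an interval. This proves (\ref{supp}).

\subsection{Truncation}

Fix a compact symmetric interval $\mathcal I$ inside $\{tx^2<4\}$ that contains $S$ in its interior. Let $t_N\to t$ be any sequence, and put $V_N=V_{t_N,L/N}$. Let $K_n$ be the correlation kernel of the $n$-particle ensemble with weight $e^{-NV_N}$, either on $\mathcal I$ or on the whole line, where $n=N+O(1)$.

For a polynomial $P$ of degree at most $n$, the weighted Bernstein--Walsh inequality \cite[Theorem III.2.1]{ST} states that
\[
|P(x)|^2\le\exp\Big(2n\int\log|x-y|\,d\varrho(y)+nl\Big)\max_S|P|^2e^{-nV}.
\]
On an interval of length $\varepsilon$ we have $\max|P|^2\le(n+1)^2\varepsilon^{-1}\int|P|^2$. Using short intervals, we see that the maximum above is at most $e^{o(N)}\int_{\mathcal I}|P|^2e^{-NV_N}$. Now
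\[
K_n(x,x)=\max_{\deg P<n}\frac{|P(x)|^2e^{-NV_N(x)}}{\int|P|^2e^{-NV_N}}.
\]
So (\ref{supp}) and the growth bound give, for every neighborhood $O$ of $S$,
\begin{equation}\label{tail}
\int_{x\notin O}K_n(x,x)\,dx\le e^{-cN}.
\end{equation}

If $t_N<0$, we must first fold the trigonometric integral onto $|\mu_i|<\pi$. This multiplies the weight by $1+\epsilon_N$, where
\[
\epsilon_N=\sum_{k\ne0}(-1)^{kL}e^{-2\pi k(\pi k+\mu)N/|t_N|}.
\]
This function is bounded, and exponentially small on $\mathcal I$. By Hadamard's inequality, its relative effect on the integral is at most $\exp(\int|\epsilon_N|K_N(x,x)dx)-1$, which is $o(1)$ by (\ref{tail}).

The denominator of (\ref{Z}) is given by (\ref{gauss}). Altogether,
\begin{gather}
\log Z(t_N/N)=\log I(t_N)-\sum_{k<N}(N-k)\phi(kt_N/N)+A_N(t_N)+o(1),\label{split}\\
I(t')=\int_{\mathcal I^N}\prod_{i<j}(x_i-x_j)^2\prod_ie^{-NV_{t',L/N}(x_i)}dx_i,\notag
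\end{gather}
where $A_N$ is an affine function.

\subsection{Recurrence coefficients}

From now on the weight is restricted to $\mathcal I$. Its orthonormal polynomials satisfy $xp_n=r_{n+1}p_{n+1}+r_np_{n-1}$, with $r_n$ bounded. Put $d\nu_n=p_n^2e^{-NV_N}dx$ and $\varrho_n=\nu_0+\dots+\nu_{n-1}$. For $n=N+O(1)$, we have $\varrho_n/N\to\varrho$ weakly. This follows from the large deviation principle for the empirical measure \cite[Section 2.6]{AGZ}, since $V_N\to V$ uniformly on $\mathcal I$. By the Christoffel--Darboux formula,
\begin{equation}\label{CD}
\iint(x-y)^2K_n(x,y)^2\,dx\,dy=2r_n^2\le C .
\end{equation}

Let $\psi$ be smooth and supported inside $\mathcal I$, and put $k(x,y)=\frac{\psi(x)-\psi(y)}{x-y}$. Integration by parts gives $\E\sum_{i,j}k(x_i,x_j)=N\int V_N'\psi\,d\varrho_n$. The left side equals
\[
\iint k\,d\varrho_nd\varrho_n+\frac12\iint\big(k(x,x)+k(y,y)-2k(x,y)\big)K_n(x,y)^2dx\,dy .
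\]
The last term is $O(1)$ by (\ref{CD}). Subtract the identity for $n$ from that for $n+1$, and divide by $N$. Any weak limit point $\nu$ of $\nu_n$ then satisfies
\[
2\iint k\,d\varrho\,d\nu=\int V'\psi\,d\nu .
\]
It is an even probability measure, and it is supported on $S$ by (\ref{tail}).

Choose $\psi(x)=1/(z-x)$ near $S$, with $z$ nonreal and close to $\mathcal I$. Write $G_\nu(z)=\int\frac{d\nu(x)}{z-x}$ and $Q_\nu(z)=\int\frac{V'(z)-V'(x)}{z-x}d\nu(x)$. We obtain
\[
(V'-2G_\varrho)\,G_\nu=Q_\nu,\qquad(V'-2G_\varrho)^2=V'^2-4Q_\varrho,
\]
where the second equation comes from the identity before subtraction. The right sides are analytic near $\mathcal I$ and real on $\mathcal I$. On $S$, the boundary values of $V'-2G_\varrho$ are purely imaginary because $\mathcal E=0$ there. By the second equation they have only finitely many zeros. So $G_\nu$ has purely imaginary boundary values almost everywhere on $S$.

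Write $G_\nu(z)=z\Gamma(z^2)$, where $\Gamma(u)=\int(u-x^2)^{-1}d\nu(x)$. In the upper half plane, $\arg\Gamma$ is a bounded harmonic function. Its boundary values are $-\pi$ for $u<a^2$, $-\pi/2$ for $a^2<u<b^2$, and $0$ for $u>b^2$. Hence
\[
\Gamma(u)=\big((u-a^2)(u-b^2)\big)^{-1/2}.
\]
This determines $\nu$, whether or not $a=0$. The mean and variance of $x^2$ under $\nu_n$ therefore satisfy
\[
r_n^2+r_{n+1}^2\to\frac{a^2+b^2}2,\qquad r_{n-1}^2r_n^2+r_{n+1}^2r_{n+2}^2\to\frac{(b^2-a^2)^2}8
\]
for all $n=N+O(1)$. The first limit gives $r_{n+2}-r_n\to0$. The second then gives $r_nr_{n+1}\to(b^2-a^2)/4$. So, if $\mathsf J$ is the Jacobi matrix, the entries of $\mathsf J^2$ near position $(N,N)$ converge to limits that depend only on $a$ and $b$.

\subsection{Conclusion}

For a polynomial $F$,
\begin{equation}\label{varJ}
\Var\sum_{i=1}^NF(x_i)=\sum_{j<N\le k}F(\mathsf J)_{jk}^2 .
\end{equation}
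If $F$ is even, the right side converges to a limit that depends only on $F$, $a$ and $b$. For any $F\in C^1(\mathcal I)$, the variance is $\frac12\iint(F(x)-F(y))^2K_N^2$, which is at most $C\max|F'|^2$ by (\ref{CD}). So the convergence extends to even functions $F_N$ that converge in $C^1(\mathcal I)$. In particular,
\[
N^{-2}(\log I)''(t_N)=\Var\sum_i\partial_tV_N(x_i)-\frac1N\int\partial_t^2V_N\,d\varrho_N
\]
converges, and the limit is the same for every sequence $t_N\to t$. The second derivative of the sum in (\ref{split}), divided by $N^2$, converges to $\int_0^1(1-u)u^2\phi''(tu)\,du$. Now apply (\ref{split}) at $Ng$ and at $Ng+s/N$, and use Taylor's formula. This proves Proposition \ref{planar}. \qed

\end{document}
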